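\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Exact distance distribution and shortest path counts of recursive scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the distance problem for the deterministic scale-free networks in which every $q$-clique receives $m$ new vertices at each step, and for Apollonian networks of every dimension. For all $q$, $m$ and all generations, we obtain closed formulas for the number of vertex pairs at each distance and for the number of shortest paths of each length. The known diameter is the point at which these numbers vanish. From the formulas we derive the exact average path length, asymptotic equivalents of the distance distribution over its whole range, and the power law of the mean number of shortest paths between two vertices. We also find the largest such number. For $q=2$ it is a Fibonacci number, which proves a recent observation of Vazquez.
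\end{abstract}

\maketitle

\section{Introduction}

Short distances \cite{WaSt98} and power-law degrees \cite{BaAl99} are the two features that a model of a complex network is most often asked to reproduce. Deterministic models \cite{BaRaVi01} are valued because such features can be calculated in them exactly. In practice this has been achieved far more fully for degrees than for distances.

The standard example is the pseudofractal scale-free web (PSW) of Dorogovtsev, Goltsev and Mendes \cite{DoGoMe02}, in which every edge produces a new vertex at each step. Comellas \emph{et al.} replaced edges by $q$-cliques \cite{CoFeRa04}. Zhang and Rong let each $q$-clique produce $m$ vertices, and calculated the degree exponent, the clustering coefficient and the diameter of the resulting networks $R(q,t)$ \cite{ZhRo05,ZhRoZh07}. The same three quantities are known for Apollonian networks \cite{AnHeAnSi05,DoMa05} and their generalizations \cite{ZhCoFeRo06,ZhRoZh06}, where each clique is used only once.

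To our knowledge, exact information on distances beyond the diameter is confined to the smallest members of these families. For the PSW ($q=2$, $m=1$), Ref.~\cite{DoGoMe02} announced an exact distance distribution and gave its mean and its Gaussian limit, deferring the general expression and the derivation. The mean was derived in Ref.~\cite{ZhZhCh07}, and that of the planar Apollonian network in Ref.~\cite{ZhCh08}. Recently Vazquez \cite{Va26} counted the shortest paths of the PSW by a recursion and obtained their growth rate. He also observed, and verified for $t\le7$, that the largest number of shortest paths between two vertices is a Fibonacci number.

Random relatives of these networks have been studied for all $q$. The recursion for the number of vertices of a clique that lie nearest to a given vertex, and its characteristic equation of degree $q$, are basic tools for random $k$-trees \cite{DaHwBoSo10,PaSe10,CoFrUe14}. Codes over an alphabet of colors serve a similar purpose for random Apollonian networks \cite{AlMa08,KoKoVa16}. We borrow both ideas. Those works give limit laws for random models. In particular, the central limit theorem of Ref.~\cite{KoKoVa16} for evolving Apollonian networks excludes the deterministic case.

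In this paper we show that the distances and shortest path counts of $R(q,t)$, taken over all pairs of vertices, are governed by one polynomial, which we calculate. For every $q$ and $m$, and for the Apollonian family as well, this gives:
\begin{itemize}
\item the complete distance distribution at every step $t$, Eq.~(\ref{main});
\item the average path length, Eqs.~(\ref{aplexact}) and (\ref{apl});
\item asymptotic equivalents for all distances from $2$ to the diameter, Eqs.~(\ref{short})--(\ref{bulk});
\item the number of shortest paths of every length, Eq.~(\ref{G}), and their mean and maximal number per pair, Eqs.~(\ref{eta}) and (\ref{max}).
\end{itemize}
The exact formulas (\ref{T}), (\ref{aplexact}) and (\ref{G}) also hold when the number of vertices a clique receives depends arbitrarily on its age and on the time. This covers one form of the variant proposed at the end of Ref.~\cite{ZhRo05}, in which only some cliques are active.

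\section{The network construction}

Fix $q\ge2$ and nonnegative integers $m(s,s')$ for $0\le s<s'$, which we call a \emph{schedule}. The network $R(q,0)$ is the complete graph on $q+1$ vertices. At step $s'$, every $q$-clique created at step $s$ receives $m(s,s')$ new vertices, each joined to all vertices of that clique. The network after $t\ge1$ steps is $R(q,t)$. We write $n_v(s)$ for the number of vertices created at step $s\ge1$, and $N_t$ and $|E|_t$ for the numbers of vertices and edges.

We distinguish two \emph{standard families} by a parameter $\epsilon$. In both, $m\ge1$.
\begin{itemize}
\item $\epsilon=1$: $m(s,s')=m$ and $q\ge2$. These are the networks of Ref.~\cite{ZhRo05}.
\item $\epsilon=0$: $m(s,s+1)=m$, all other $m(s,s')$ vanish, and $q\ge3$. These are the Apollonian networks of Refs.~\cite{ZhCoFeRo06,ZhRoZh06}.
\end{itemize}
For these families put
\begin{equation}
x_i=\epsilon+mi,\qquad x=x_{q-1},\qquad Q=x_q .
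\end{equation}
Each new vertex creates $q$ new $q$-cliques, so
\begin{equation}
n_v(s)=m(q+1)Q^{s-1},\qquad N_t=(q+1)\left(1+m\,\frac{Q^t-1}{Q-1}\right).
\end{equation}
In both families $x^2>Q>1$.

For any schedule, call the $q$-cliques \emph{faces} and the $(q+1)$-cliques \emph{cells}. Joining each cell to its $q+1$ faces gives a tree $\mathcal T$, which we root at the initial cell. The root has $q+1$ child faces and every other cell has $q$. A face created at step $s$ has $m(s,s')$ child cells created at step $s'$, for $s<s'\le t$. We use three facts.

(i) The nodes of $\mathcal T$ that contain a given vertex form a subtree, and two distinct vertices are adjacent exactly when they lie in a common cell. This follows by induction on the added vertices.

(ii) If a face $F$ lies on the path of $\mathcal T$ between a node containing $u$ and a node containing $w$, then every path of the network from $u$ to $w$ meets $F$. Indeed, by (i) the subtrees of the vertices of such a path have a connected union, which must contain the node $F$.

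(iii) Give the initial vertices $q+1$ different colors, and give each new vertex the color missing from the face it is joined to. Call the color missing from a face its \emph{type}. The faces of each cell then have all $q+1$ types, once each.

\section{Characteristics of the networks}

Pairs of vertices are ordered throughout. For a rational function $f(\lambda)$, we write $\Res f$ for the coefficient of $\lambda^{-1}$ in its expansion at infinity. This is the sum of its finite residues, or $(2\pi{\rm i})^{-1}\oint f\,d\lambda$ over a large circle. We also put
\begin{equation}
B(\lambda)=\binom{\lambda}{q},\qquad H=\sum_{i=1}^q\frac1i,\qquad H_2=\sum_{i=1}^q\frac1{i^2}.
\end{equation}

\subsection{The pair polynomial}

\emph{Pairs of vertices as pairs of cells.} Let $\tau\ne\tau'$ be cells, joined in $\mathcal T$ by the path
\begin{equation}\label{path}
\tau,\ F_0,\ \tau_1,\ F_1,\ \dots,\ \tau_n,\ F_n,\ \tau'\qquad(n\ge0).
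\end{equation}
Let $u$ be the vertex of $\tau$ outside $F_0$, and $v$ the vertex of $\tau'$ outside $F_n$. By (i), the subtrees of $u$ and $v$ are disjoint and (\ref{path}) is the shortest path joining them. Hence $u$ and $v$ are distinct and nonadjacent.

Conversely, two distinct nonadjacent vertices have disjoint subtrees. The shortest path joining these begins and ends at cells, because a cell next to a face contains all the vertices of that face. So pairs of distinct cells correspond bijectively to pairs of distinct nonadjacent vertices.

\emph{Words and states.} Let $c_i$ be the type of $F_i$. By (iii), consecutive letters of $c_0c_1\dots c_n$ differ. We call any such sequence a \emph{word} of \emph{span} $n$.

Let $\nu(w)$ be the number of shortest paths from $u$ to $w$. Since a face is a clique, the distances from $u$ to its vertices take a smallest value $d$ and possibly the value $d+1$. We call these vertices \emph{near} and \emph{far}, respectively. The face is in \emph{state} $(d,j)$ if it has $j$ near vertices. Thus $F_0$ is in state $(1,q)$, with $\nu=1$ on all its vertices.

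Let $F_i$ be in state $(d,j)$, and let $w$ be the vertex that the next cell adds to $F_i$. It is adjacent to all of $F_i$, and by (ii) every path from $u$ to $w$ meets $F_i$. Therefore
\begin{equation}\label{rule}
\dist(u,w)=d+1,\qquad \nu(w)=\sum_{w'\in F_i\ {\rm near}}\nu(w').
\end{equation}
For $i=n$ we have $w=v$. For $i<n$, the face $F_{i+1}$ arises from $F_i$ by adding $w$ and deleting the vertex of color $c_{i+1}$. Of the $q$ possible letters $c_{i+1}$, exactly $j$ delete a near vertex and lead to the state $(d,j-1)$, where $(d,0)$ means $(d+1,q)$. The other $q-j$ leave the state unchanged. Hence $\dist(u,v)$ and $\nu(v)$ are functions of the word, and they are invariant under permutations of the colors.

\emph{Averaging over words.} Define the \emph{pair polynomial}
\begin{equation}
P_t(\lambda)=\sum_{\tau\ne\tau'}(\lambda/q)^{n},
\end{equation}
with $n$ as in (\ref{path}). Let $f$ be a function of words that is invariant under permutations of the colors. Let $L_f$ be the linear map on polynomials for which $L_f(\lambda^n)$ is the sum of $f$ over the $q^n$ words of span $n$ with a fixed first letter. We claim that
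\begin{equation}\label{avg}
\sum_{\tau\ne\tau'}f(c_0\dots c_n)=L_f(P_t).
\end{equation}

To see this, label each child cell of a face by its creation step $s'$ and a number between $1$ and $m(s,s')$. The available labels do not depend on types. Call the node of (\ref{path}) closest to the root its \emph{top}. Put two paths in the same class if they have the same top in the same position, the same cell labels, and, when the top is a cell, the same faces next to it.

Within a class the remaining types can be chosen freely, subject only to consecutive types being different, and each choice occurs once. So the words of a class are all the words of span $n$ with one prescribed letter, or with two prescribed consecutive letters. Permutations of the colors act transitively on letters and on ordered pairs of distinct letters. The mean of $f$ over the class therefore equals its mean over all words of span $n$, which is $q^{-n}L_f(\lambda^n)$. Summing over classes gives Eq.~(\ref{avg}).

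\emph{Calculation of $P_t$.} For a face $F$ created at step $s$, let $g_s(\lambda)$ be the sum of $(\lambda/q)^{n}$ over the cells below $F$, where $n$ counts the cells strictly between $F$ and that cell. Then $g_t=0$ and
\begin{equation}\label{g}
g_s=\sum_{s'=s+1}^{t}m(s,s')\,(1+\lambda g_{s'}).
\end{equation}
We sort the paths by their top. A cell created at step $s$ with $b$ child faces contributes $2bg_s+b(b-1)(\lambda/q)g_s^2$. A face created at step $s$ contributes $g_s^2$, minus $(1+\lambda g_{s'})^2$ for each of its child cells, where $s'$ is the creation step of that cell.

Charge the term $g_s^2$ of a face to its parent cell, and each subtracted term to the child cell it belongs to. Put $Y_s=(\lambda+1)g_s^2+2g_s$. The root then receives $(q+1)Y_0$, and any other cell created at step $s$ receives
\begin{equation*}
2qg_s+(q-1)\lambda g_s^2+qg_s^2-(1+\lambda g_s)^2=-1-(\lambda-q)Y_s .
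\end{equation*}
So for every schedule
\begin{equation}\label{P}
P_t=(q+1)Y_0-\sum_{s=1}^{t}n_v(s)\left[1+(\lambda-q)Y_s\right].
\end{equation}

For the standard families put $X=\epsilon+m\lambda$. Equation (\ref{g}) becomes $g_s=m+Xg_{s+1}$, so $g_s=m(X^{t-s}-1)/(X-1)$. Thus $Y_s=A_2X^{2(t-s)}+A_1X^{t-s}+A_0$, where
\begin{equation*}
A_2=\frac{m^2(\lambda+1)}{(X-1)^2},\qquad A_1=\frac{2m}{X-1}-2A_2,\qquad A_0=A_2-\frac{2m}{X-1}.
\end{equation*}
Using $m(\lambda-q)=X-Q$ and summing three geometric series in Eq.~(\ref{P}), we get
\begin{equation}\label{rem}
P_t=\Pi_t+(q+1)\left\{Q^t\left[\frac{(X-Q)A_2}{X^2-Q}+A_1\right]+A_0-\frac{Q^t-1}{Q-1}\big[m+(X-Q)A_0\big]\right\},
\end{equation}
with
\begin{equation}\label{Pi}
\Pi_t(\lambda)=\frac{m^2(q+1)(\lambda+1)X^{2t+1}}{(X-1)(X^2-Q)} .
\end{equation}
As $\lambda\to\infty$, all the $A_i$ tend to zero and $XA_0\to-m$, so the braces tend to zero. Hence \emph{$P_t$ is the polynomial part of $\Pi_t$}, and it has degree $2t-1$. Equation (\ref{rem}) also shows that $P_t=\Pi_t+O(Q^t)$, uniformly on compact subsets of $|X|>\sqrt Q$.

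\subsection{Distance distribution}

To the state $(d,j)$ we assign the polynomial
\begin{equation}
e_{d,j}(\lambda)=B(\lambda)^{d-1}\binom{\lambda}{q-j}\Big/\binom{q}{j}.
\end{equation}
Then $e_{1,q}=1$, $e_{d,0}=e_{d+1,q}$ and $e_{d,j}(q)=1$. The identity $(\lambda-i)\binom{\lambda}{i}=(i+1)\binom{\lambda}{i+1}$ with $i=q-j$ gives
\begin{equation}
\lambda\,e_{d,j}=j\,e_{d,j-1}+(q-j)\,e_{d,j}.
\end{equation}
This is exactly the transition rule for states. So if $f$ assigns to a word the polynomial of its last state, then $L_f(\lambda^n)=\lambda^n$. By Eq.~(\ref{avg}), $P_t$ is the sum over all nonadjacent pairs of the polynomial $e_{d,j}$ of $F_n$, and by Eq.~(\ref{rule}) such a pair is at distance $d+1$.

Now fix $r\ge1$. If $d\ge r$, then $e_{d,j}/B^{r-1}$ is a polynomial with value $1$ at $\lambda=q$. If $d<r$, it is $O(1/\lambda)$ at infinity. So $\Res\,e_{d,j}/[(\lambda-q)B^{r-1}]$ equals $1$ in the first case and $0$ in the second. For every schedule, the number of pairs at distance greater than $r$ is therefore
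\begin{equation}\label{T}
T_t(r)=\Res\frac{P_t(\lambda)}{(\lambda-q)B(\lambda)^{r-1}},\qquad r\ge1 .
\end{equation}
The number of pairs at distance exactly $r\ge2$ is $W_t(r)=T_t(r-1)-T_t(r)$. Equivalently, if $P_t$ is written in base $B$, with digits that are polynomials of degree less than $q$, then $W_t(r)$ is the digit of $B^{r-2}$ evaluated at $\lambda=q$.

For the standard families we may replace $P_t$ by $\Pi_t$ in Eq.~(\ref{T}), because their difference is $O(1/\lambda)$. Put
\begin{equation}
\xi=\frac1X,\qquad \kappa=q!\,m^q,\qquad D(\xi)=\prod_{i=0}^{q-1}(1-x_i\xi),
\end{equation}
so that $B=X^qD(\xi)/\kappa$. Let $[\xi^k]$ denote the coefficient of $\xi^k$ in a power series. Since $\Res$ is $1/m$ times the coefficient of $X^{-1}$, we arrive at our main result. \emph{In both standard families, for all $t\ge1$ and $r\ge1$,}
\begin{equation}\label{main}
\boxed{\;T_t(r)=m(q+1)\,\kappa^{r-1}\,\big[\xi^{\,2t-1-q(r-1)}\big]\,
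\frac{1+(m-\epsilon)\xi}{(1-\xi)(1-Q\xi)(1-Q\xi^2)\,D(\xi)^{r-1}}\;}
\end{equation}

All coefficients of this series are positive. So $T_t(r)>0$ exactly when $q(r-1)\le2t-1$, and the diameter is $1+\lceil 2t/q\rceil$. This is the formula of Ref.~\cite{ZhRo05} in a shorter form. For the PSW at $t=2$, Eq.~(\ref{main}) gives $T_2(1)=156$ and $T_2(2)=42$. Among its $15$ vertices there are thus $27$, $57$ and $21$ unordered pairs at distances $1$, $2$ and $3$.

\subsection{Average path length}

The sum of the distances over all pairs is $S_t=N_t(N_t-1)+\sum_{r\ge1}T_t(r)$. Summing the geometric series in Eq.~(\ref{T}) on a large circle gives
\begin{equation*}
\sum_{r\ge1}T_t(r)=P_t(q)+\Res\frac{P_t}{(\lambda-q)(B-1)} .
\end{equation*}
The roots $\omega$ of $B(\omega)=1$ are simple. Indeed, the zeros of $B'$ lie in $(0,q-1)$ by Rolle's theorem, and $|B|\le 1/\binom{q}{i+1}<1$ on $[i,i+1]$ for $0\le i\le q-2$. At the root $\omega=q$ we have $B'=H$ and $B''=H^2-H_2$. Adding the residues, we obtain for every schedule
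\begin{equation}\label{aplexact}
S_t=N_t(N_t-1)+\frac{P_t'(q)}{H}+\frac{H^2+H_2}{2H^2}\,P_t(q)+\sum_{\omega\ne q}\frac{P_t(\omega)}{(\omega-q)B'(\omega)} .
\end{equation}
Here $P_t(q)=(N_t-q)(N_t-q-1)$, since there are $N_t-q$ cells.

Consider now the standard families. If $|X|\ge Q$ and $X\ne Q$, then $|X-x_i|\ge Q-x_i$ for all $i<q$, strictly for $i=q-1$, and so $|B|>1$. All roots $\omega\ne q$ thus lie in a disc $|X|\le\rho_0$ with $\sqrt Q<\rho_0<Q$. On that disc $P_t=O(\rho_0^{2t})$, by Eq.~(\ref{rem}) and the maximum principle. At $\lambda=q$, replacing $P_t$ and $P_t'$ by $\Pi_t$ and $\Pi_t'$ costs $O(Q^t)$, and
\begin{equation*}
\frac{\Pi_t'(q)}{\Pi_t(q)}=\frac1{q+1}+\frac{(2t+1)m}{Q}-\frac{3m}{Q-1}.
\end{equation*}
Hence, for some $\rho<1$, the average path length $\bar d_t=S_t/[N_t(N_t-1)]$ is
\begin{equation}\label{apl}
\bar d_t=\mu t+\frac32+\frac{H_2}{2H^2}+\frac1H\left(\frac1{q+1}+\frac mQ-\frac{3m}{Q-1}\right)+O(\rho^t),
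\qquad \mu=\frac{2m}{QH}.
\end{equation}

For the PSW this is $(4t+11)/9$, in agreement with Refs.~\cite{DoGoMe02,ZhZhCh07}. For $\epsilon=m=1$ and $q=3$ it is $3t/11+173/121$. In general, the ratio of the average path length to the diameter tends to $mq/(QH)$, which is $1/H$ for all Apollonian networks.

\subsection{Asymptotic form of the distance distribution}

We take a standard family with $q$ and $m$ fixed, and let $t\to\infty$. For $r$ between $2$ and the diameter, put $\ell=r-1$ and $k=2t-1-q(r-2)\ge0$. Equation (\ref{main}) gives
\begin{equation}\label{W}
W_t(r)=m(q+1)\,\kappa^{\ell-1}\,[\xi^k]\,\frac{\phi(\xi)}{D(\xi)^{\ell}},
\end{equation}
where
\begin{equation}
\phi(\xi)=\frac{[1+(m-\epsilon)\xi]\,[D(\xi)-\kappa\xi^q]}{(1-\xi)(1-Q\xi)(1-Q\xi^2)}
=\frac{\kappa X^{3-q}(\lambda+1)}{(X-1)(X^2-Q)}\,\frac{B(\lambda)-1}{\lambda-q}.
\end{equation}
The singularity at $\xi=1/Q$ is removable and $x^2>Q$, so $\phi$ is analytic in a disc of radius greater than $1/x$. It is positive on $[0,1/x]$, because $\phi(0)=1$ and $B'>0$ for $\lambda\ge q-1$.

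Every sequence of pairs $(t,r)$ with $t\to\infty$ has a subsequence of one of the following three kinds. The three formulas below therefore cover the whole distribution. The sign $\sim$ means that the ratio tends to one.

\emph{Fixed $r$.} The only dominant singularity in Eq.~(\ref{W}) is the pole of order $\ell$ at $\xi=1/x$. There $\phi=q\kappa x^{3-q}/[(x-1)(x^2-Q)]$ and $D\sim(1-x\xi)\kappa x^{1-q}/(mq)$. Hence
\begin{equation}\label{short}
W_t(r)\sim\frac{m^2q^2(q+1)\,x^{2t+1}}{(x-1)(x^2-Q)}\;\frac{(2mqt/x)^{r-2}}{(r-2)!}.
\end{equation}

\emph{Fixed $k$.} The coefficient in Eq.~(\ref{W}) is a polynomial of degree $k$ in $\ell$. Its leading term gives
\begin{equation}\label{long}
W_t(r)\sim m(q+1)\,\kappa^{r-2}\,\frac{[r(x_0+\dots+x_{q-1})]^k}{k!}.
\end{equation}

\emph{Both $r$ and $k$ tend to infinity, at arbitrary rates.} Let $X>x$ be the unique solution of the first equation below, and define $V$ by the second:
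\begin{equation}\label{saddle}
\ell\sum_{i=0}^{q-1}\frac{x_i}{X-x_i}=k,\qquad V=\ell\sum_{i=0}^{q-1}\frac{x_iX}{(X-x_i)^2}.
\end{equation}
We show that, with $\lambda=(X-\epsilon)/m$,
\begin{equation}\label{bulk}
W_t(r)\sim\frac{m(q+1)\,\phi(1/X)}{\kappa\sqrt{2\pi V}}\;\frac{X^{2t+q-1}}{B(\lambda)^{r-1}} .
\end{equation}

We use the saddle point method \cite{FlSe09}, with bounds that are uniform in the position of the saddle. Put $\xi=1/X$, $y_i=x_i\xi$ and $y=x\xi<1$. By Cauchy's formula, the coefficient in Eq.~(\ref{W}) equals
\begin{equation*}
\frac{1}{2\pi\,\xi^kD(\xi)^\ell}\int_{-\pi}^{\pi}\phi(\xi e^{{\rm i}\theta})\chi(\theta)\,d\theta,\qquad
\chi(\theta)=e^{-{\rm i}k\theta}\prod_{i=0}^{q-1}\left(\frac{1-y_i}{1-y_ie^{{\rm i}\theta}}\right)^{\ell}.
\end{equation*}
Note that $V\ge k\to\infty$, and substitute $\theta=\vartheta/\sqrt V$.

By Eq.~(\ref{saddle}), the first two derivatives of $\ln\chi$ at $0$ are $0$ and $-V$. The third derivative is everywhere at most $\ell\sum_i y_i(1+y_i)/(1-y_i)^3\le2V/(1-y)$ in modulus. Therefore
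\begin{equation*}
\left|\ln\chi+\frac{\vartheta^2}{2}\right|\le\frac{|\vartheta|^3}{3(1-y)\sqrt V}.
\end{equation*}
The quantity $(1-y)^2V$ is at least $\ell y$ and at least $(1-y)^2k$. It is thus at least $\min(\ell/2,k/4)$, which tends to infinity. So $\chi\to e^{-\vartheta^2/2}$ for each $\vartheta$.

Every factor of $\chi$ has modulus at most one. Keep only the factor with $y_i=y$, and use $\ell y/(1-y)^2\ge V/q$ and $|\sin(\theta/2)|\ge|\theta|/\pi$. For $\ell\ge2$ this gives the integrable bound
\begin{equation*}
|\chi|\le\left(1+\frac{4\vartheta^2}{\pi^2q\ell}\right)^{-\ell/2}\le\left(1+\frac{2\vartheta^2}{\pi^2q}\right)^{-1}.
\end{equation*}
Finally, $\phi(\xi e^{{\rm i}\theta})/\phi(\xi)$ is bounded and tends to $1$ as $\theta\to0$, uniformly for $\xi\in[0,1/x]$. By dominated convergence the integral is asymptotic to $\phi(\xi)\sqrt{2\pi/V}$. Since $k+q\ell=2t+q-1$, this proves Eq.~(\ref{bulk}).

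Equation (\ref{saddle}) says that $\lambda$ minimizes the last factor of Eq.~(\ref{bulk}) over $\lambda>q-1$. So if $r/t\to\alpha\in(0,2/q)$, we have the large deviation law
\begin{equation}\label{ldp}
\frac1t\ln W_t(r)\to\min_{\lambda>q-1}\left[2\ln(\epsilon+m\lambda)-\alpha\ln\binom{\lambda}{q}\right].
\end{equation}

To describe the center of the distribution, regard $\Lambda=\ln X$ as a function of $h=\ln B(\lambda)$. Then $1/\Lambda'=\sum_{i<q}X/(X-x_i)$ and $\Lambda''=\Lambda'^3V/\ell>0$. At $h=0$, where $X=Q$, this gives $\Lambda'=\mu/2$ and $\Lambda''=\sigma^2/2$, with
\begin{equation}
\sigma^2=\frac{2m(QH_2-mH)}{Q^2H^3}.
\end{equation}
If $r-\mu t=o(t^{2/3})$, the saddle tends to $Q$ and $V\sim4\sigma^2t/\mu^2$. Taylor's formula gives
\begin{equation*}
\min_h\,[(2t+q-1)\Lambda-\ell h]=(2t+q-1)\ln Q-\frac{(r-\mu t)^2}{2\sigma^2t}+o(1).
\end{equation*}
Inserting $\phi(1/Q)=\kappa Q^{2-q}(q+1)H/(Q-1)^2$ in Eq.~(\ref{bulk}), we find in this range
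\begin{equation}\label{gauss}
\frac{W_t(r)}{N_t(N_t-1)}\sim\frac1{\sqrt{2\pi\sigma^2t}}\exp\left[-\frac{(r-\mu t)^2}{2\sigma^2t}\right].
\end{equation}
For the PSW, $\sigma^2=4/27$, and Eq.~(\ref{gauss}) is the Gaussian law stated in Ref.~\cite{DoGoMe02}.

\subsection{Number of shortest paths}

Let $G_t(r)$ be the total number of shortest paths joining the pairs at distance $r\ge2$. Suppose that a face is in state $(d,j)$, and that $\nu$ sums to $U$ over its near vertices and to $U'$ over its far vertices. We represent the face by the formal vector $Ua_{d,j}+U'b_{d,j}$, and we set $b_{d,0}=a_{d+1,q}$.

By Eq.~(\ref{rule}), the added vertex has $\nu=U$. Summed over the $j$ deletions of a near vertex, the two sums become $(j-1)U$ and $j(U+U')$. Summed over the $q-j$ deletions of a far vertex, they become $(q-j)U$ and $(q-j)U+(q-j-1)U'$. So summation over the next letter acts as the linear map
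\begin{align*}
Ma_{d,j}&=(j-1)a_{d,j-1}+(q-j)a_{d,j}+jb_{d,j-1}+(q-j)b_{d,j}&&(1\le j\le q),\\
Mb_{d,j}&=jb_{d,j-1}+(q-j-1)b_{d,j}&&(1\le j<q).
\end{align*}
Define a linear form by $\langle a_{d,j}\rangle=z^{d-1}$ and $\langle b_{d,j}\rangle=0$ for $j\ge1$. The face $F_0$ has the vector $qa_{1,q}$. For $f=\nu(v)z^{\dist(u,v)-2}$ we therefore have $L_f(\lambda^n)=q\langle M^na_{1,q}\rangle$.

Introduce the formal series
\begin{equation*}
\alpha_j=\sum_{n\ge0}\langle M^na_{1,j}\rangle\lambda^{-n-1},\qquad
\beta_j=\sum_{n\ge0}\langle M^nb_{1,j}\rangle\lambda^{-n-1}.
\end{equation*}
Then $\beta_0=z\alpha_q$, and Eq.~(\ref{avg}) reads $\sum_{r\ge2}G_t(r)z^{r-2}=q\Res(P_t\alpha_q)$. With $\delta=\lambda-q$, the action of $M$ gives
\begin{equation}\label{ab}
(\delta+j+1)\beta_j=j\beta_{j-1},\qquad
(\delta+j)\alpha_j=1+(j-1)\alpha_{j-1}+(\lambda+1)\beta_j
\end{equation}
for $1\le j\le q$. Here the first equation serves as the definition of $\beta_q$, and it has been used to simplify the second.

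The first equation gives $\beta_j=\beta_0/\binom{\delta+j+1}{j}$. Multiply the second by $p_j=\binom{\delta+j-1}{j-1}$, which satisfies $(\delta+j)p_j=jp_{j+1}$. We obtain
\begin{equation*}
jp_{j+1}\alpha_j-(j-1)p_j\alpha_{j-1}=p_j+(\lambda+1)(\delta+1)\beta_0\left(\frac{j}{\delta+j}-\frac{j}{\delta+j+1}\right).
\end{equation*}
Summing over $j=1,\dots,q$ yields
\begin{equation*}
qB\,\alpha_q=\binom{\lambda}{q-1}+(\delta+1)\beta_0\sum_{i=0}^{q-1}\frac{i+1}{\lambda-i}.
\end{equation*}
Since $qB=(\delta+1)\binom{\lambda}{q-1}$, this says that $\alpha_q=1/[(\lambda-q+1)(1-zJ)]$, with $J$ as defined below. \emph{For every schedule and all $r\ge2$ we thus have}
\begin{equation}\label{G}
\boxed{\;G_t(r)=q\Res\frac{P_t(\lambda)\,J(\lambda)^{r-2}}{\lambda-q+1},\qquad
J(\lambda)=\binom{\lambda}{q-1}^{-1}\sum_{i=0}^{q-1}\frac{i+1}{\lambda-i}\;}
\end{equation}

In the standard families $P_t$ may again be replaced by $\Pi_t$. Including the edges, the total number of shortest paths is then
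\begin{equation}\label{Gamma}
\Gamma_t=2|E|_t+q\Res\frac{\Pi_t}{(\lambda-q+1)(1-J)}.
\end{equation}
As a power series in $\xi$, the function $J$ converges for $|X|>x$. It starts at $\xi^q$ and has positive coefficients from there on. Also $J(q)>1$, because $J(q)$ is the mean of the unequal numbers $i/(q+1-i)$, $1\le i\le q$, whose product is one.

Hence $J=1$ has a unique root $\lambda_*>q$, and $J'(\lambda_*)<0$. With $X_*=\epsilon+m\lambda_*$, we have $|J|<1$ at all other points with $|X|\ge X_*$. Shrinking the contour in Eq.~(\ref{Gamma}) to a circle $|X|={\rm const}$ just inside $X_*$, we cross only the pole $\lambda_*$. So, for some $\rho<1$,
\begin{equation}
\Gamma_t=\frac{q\,\Pi_t(\lambda_*)}{(\lambda_*-q+1)\,|J'(\lambda_*)|}\,[1+O(\rho^t)].
\end{equation}
The mean number of shortest paths per pair therefore grows as a power of the order of the network:
\begin{equation}\label{eta}
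\frac{\Gamma_t}{N_t(N_t-1)}\sim{\rm const}\times N_t^{\eta},\qquad \eta=\frac{2\ln(\epsilon+m\lambda_*)}{\ln(\epsilon+mq)}-2>0 .
\end{equation}
The number $\lambda_*$ depends on $q$ alone.

For $q=2$, $\lambda_*$ is the largest root of $\lambda^3-\lambda^2-3\lambda+1$. For the PSW, $X_*^2$ is then a root of $y^3-12y^2+20y-4$, which is the cubic found in Ref.~\cite{Va26}. At $t=2$ we get $\Gamma_2=54+144+102$, which is twice the $150$ undirected paths tabulated there.

\subsection{Largest number of shortest paths}

Define vectors $\zeta^{(d)}$ with $q$ nonincreasing entries, and their sums $Z_d$, by
\begin{equation}\label{Z}
\zeta^{(1)}=(1,\dots,1),\qquad \zeta^{(d+1)}_i=\sum_{j=1}^{q+1-i}\zeta^{(d)}_j,\qquad Z_d=\sum_{i=1}^q\zeta^{(d)}_i .
\end{equation}
We claim that on a face of the path (\ref{path}) in state $(d,q)$, the values of $\nu$ in nonincreasing order are bounded entrywise by $\zeta^{(d)}$. This is clear for $d=1$. Suppose that it holds for $d$, and that the state $(d+1,q)$ is reached.

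Until then the set of near vertices only shrinks. So a vertex added to a face with at most $j$ near vertices has $\nu\le\zeta^{(d)}_1+\dots+\zeta^{(d)}_j=\zeta^{(d+1)}_{q+1-j}$. The first face in state $(d,j)$ has only $q-j$ far vertices. Hence at least $j$ vertices of the face in state $(d+1,q)$ are added from that point on, and they obey this bound. This holds for every $j$, which proves the claim.

By Eq.~(\ref{rule}), two vertices at distance $d+1$ are therefore joined by at most $Z_d$ shortest paths. Equality holds for a word of span $q(d-1)$ that always deletes a near vertex with the smallest $\nu$.

In the standard families $P_t$ has degree $2t-1$, so $\mathcal T$ contains paths of every span up to $2t-1$. By the proof of Eq.~(\ref{avg}), every word of such a span occurs, up to a permutation of the colors. The bound is thus attained for every $d\le\lceil2t/q\rceil$. Since $Z_d$ increases with $d$, \emph{the largest number of shortest paths between two vertices of $R(q,t)$ is}
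\begin{equation}\label{max}
Z_{\lceil 2t/q\rceil}.
\end{equation}

With $\psi=\pi/(4q+2)$, the linear map in Eq.~(\ref{Z}) has the positive eigenvector with entries $\cos[(2i-1)\psi]$ and eigenvalue $1/(2\sin\psi)$. This follows from $\sum_{j=1}^n\cos[(2j-1)\psi]=\sin(2n\psi)/(2\sin\psi)$. So the maximum lies within constant factors of $(2\sin\psi)^{-2t/q}$, whatever the value of $m$.

For $q=2$, Eq.~(\ref{Z}) is the Fibonacci recursion, and the maximum is $Z_t=2,3,5,8,\dots$, the $(t+2)$nd Fibonacci number. The case $m=1$ is the law observed in Ref.~\cite{Va26}.

\section{Conclusion and discussion}

For the recursive networks of Ref.~\cite{ZhRo05} and the Apollonian networks of all dimensions, we have extended the diameter formula to the complete distance distribution, and we have counted the shortest paths as well. The results rest on a single polynomial $P_t$. Its expansion in base $\binom{\lambda}{q}$ lists the pairs at each distance, and the same polynomial gives the shortest paths through Eq.~(\ref{G}).

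The previously known exponents appear as special points of the curve in Eq.~(\ref{ldp}). The end $\lambda=q-1$ governs short distances through the growth rate $x$ of the degrees, which fixes the degree exponent $1+\ln Q/\ln x$. The point $\lambda=q$ governs typical distances, and the limit $\lambda\to\infty$ governs the diameter.

Equation (\ref{avg}) applies to any other quantity that is determined by the chain of cliques between two vertices. It does require that cliques created at the same step be treated alike. Deterministic rules that select among such cliques are not covered, and their distance distributions remain to be found.

\end{document}
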